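# A short proof that the Jeandel–Rao partition is Markov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé proved that the polygonal partition $\mathcal P_0$ associated with the Jeandel–Rao tiles is a Markov partition for a $\mathbb Z^2$-rotation of the torus. His proof is computer-assisted and draws on three companion papers. We give a direct proof that can be checked by hand. It uses no Wang tiles, substitutions or Rauzy induction, and the only theorem it quotes is Helly's. It applies to every partition with the same four edge slopes, vertices in $\mathbb Z[\varphi]^2$ and no translational symmetry.

## 1. Introduction

Let $\Gamma\subset\mathbb R^2$ be a lattice, and let $\mathbb Z^2$ act on $\mathbb R^2/\Gamma$ by $p\mapsto p+n$. Let $\mathcal P=\{P_g\}_{g\in\mathcal A}$ be a finite family of disjoint open sets whose closures cover the torus. A pattern $w:S\to\mathcal A$, with $S\subset\mathbb Z^2$ finite, is *allowed* if
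$$\bigcap_{n\in S}(P_{w(n)}-n)\neq\varnothing .$$
Let $\mathcal X_{\mathcal P}$ be the set of configurations $w:\mathbb Z^2\to\mathcal A$ all of whose finite patterns are allowed. Put
$$B_r=\{n\in\mathbb Z^2:|n_1|+|n_2|\le r\},\qquad D_r(w)=\bigcap_{n\in B_r}(P_{w(n)}-n).$$
Following [L4], $\mathcal P$ is a *Markov partition* if both of the following hold.

* It gives a *symbolic representation*: $\bigcap_r\overline{D_r(w)}$ is a single point for every $w\in\mathcal X_{\mathcal P}$.
* $\mathcal X_{\mathcal P}$ is *of finite type*: it is defined by finitely many forbidden patterns.

Let $\varphi=(1+\sqrt5)/2$ and $\Gamma_0=\mathbb Z(\varphi,0)+\mathbb Z(1,\varphi+3)$. In [L2], Labbé introduced a partition $\mathcal P_0$ of $\mathbb R^2/\Gamma_0$ whose codings are tilings by the eleven Wang tiles of Jeandel and Rao [JR]. We recall it in Section 2. The main theorem of [L4] is the following.

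**Theorem 1** (Labbé [L4, Theorem 1.1]). *$\mathcal P_0$ is a Markov partition for the action of $\mathbb Z^2$ on $\mathbb R^2/\Gamma_0$.*

### Previous work

The only earlier proof I know is Labbé's. It computes nine Rauzy inductions in SageMath, obtaining partitions with 18 to 28 labels. It then matches the resulting substitutions with those of a twelve-step, computer-assisted desubstitution of the Wang tiles [L3]. It concludes from three further results: the minimality and self-similarity of a 19-tile Wang shift [L1], the finite type property of a subshift $X_0$ of the Jeandel–Rao shift [L3], and the symbolic representation proved in [L2].

Kari, Labbé and Mostert [KLM] recently gave a short proof that one of the intermediate tile sets of [L3] admits no periodic tiling. That argument controls densities and does not identify the subshift. There is also a large literature on local rules for canonical projection tilings, including [Ka, Lev, LPS, BF]. I know of no derivation of Theorem 1 from it.

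### What is new

We prove Theorem 1 from the definitions. The proof gives a more general statement at no extra cost. Write
$$\mathcal O=\mathbb Z+\mathbb Z\varphi,\qquad \Lambda=\mathcal O^2 .$$

**Theorem 2.** *Let $\Gamma$ be a lattice with $\Lambda=\mathbb Z^2\oplus\Gamma$. Take finitely many labelled polygons whose $\Gamma$-translates tile the plane, and let $P_g$ be the union of the interiors of the tiles labelled $g$. Assume:*

* **(H1)** *All vertices lie in $\Lambda$, and every side has slope $\infty$, $0$, $\varphi$ or $\varphi^2$.*
* **(H2)** *For each of these four slopes, two tiles with different labels share a segment of that slope.*
* **(H3)** *For each $v\in\mathbb R^2\setminus\Gamma$ there are labels $g\ne h$ with $(P_g+v)\cap P_h\neq\varnothing$.*

*Then the sets $P_g$ define a Markov partition for the action of $\mathbb Z^2$ on $\mathbb R^2/\Gamma$.*

The idea is that a point is described by saying on which side it lies of each line through $\Lambda$ with one of the four slopes. A locally allowed configuration also chooses a side of each such line (Section 5). A short induction, in which the identity $\varphi^{-1}+\varphi^{-2}=1$ replaces all the substitutions, shows that these choices are consistent (Section 3).

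We bypass the explicit substitutions of [L4] and the equality $\mathcal X_{\mathcal P_0}=X_0$, and we do not reprove them. The size of the forbidden patterns comes from compactness and is not computed.

### Credit for ideas

Treating a locally allowed tiling as one with a slowly varying parameter, whose side is locked along "worms", goes back to Katz [Ka], Levitov [Lev], and Le, Piunikhin and Sadov [LPS]. The worms of $\mathcal P_0$ are described in [LMM]. That families of parallel lines constrain one another through their crossings is the principle of Ammann bars [GS, AHI]. Lemma 5(a) is essentially [L2, Lemma 3.4], and we include its proof.

The one result we quote is **Helly's theorem**: finitely many convex subsets of $\mathbb R^2$ have a common point if every three or fewer of them do.

## 2. The partition, and notation

### Theorem 2 implies Theorem 1

Put $\psi=\varphi-1=1/\varphi$, so that $\psi^2=1-\psi$. The partition $\mathcal P_0$ cuts the fundamental domain $[0,\varphi]\times[0,\varphi+3]$ into the following polygons, listed by their vertices.

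| Label | Polygons |
|---|---|
| 0 | $(0,0)(\psi,0)(\psi,1)$; $\ (\psi,0)(1,0)(1,1)$; $\ (1,0)(\varphi,0)(\varphi,1)$ |
| 1 | $(0,0)(\psi,1)(0,1)$; $\ (\psi,0)(1,1)(\psi,1)$; $\ (1,0)(\varphi,1)(1,1)$ |
| 2 | $(0,2)(\psi,\varphi+2)(0,\varphi+1)$ |
| 3 | $(1,1)(\varphi,2)(\varphi,\varphi+2)(1,2)$ |
| 4 | $(0,2)(1,\varphi+2)(1,\varphi+3)$ |
| 5 | $(0,\varphi+1)(\psi,\varphi+2)(1,\varphi+3)(\psi^2,\varphi+2)(\psi^2,\varphi+3)(0,\varphi+2)$ |
| 6 | $(0,\varphi+2)(\psi^2,\varphi+3)(0,\varphi+3)$; $\ (\psi^2,\varphi+2)(1,\varphi+3)(\psi^2,\varphi+3)$; $\ (1,\varphi+2)(\varphi,\varphi+3)(1,\varphi+3)$ |
| 7 | $(0,1)(1,\varphi+2)(0,2)$; $\ (1,\varphi+1)(\varphi,\varphi+2)(\varphi,\varphi+3)(1,\varphi+2)$ |
| 8 | $(\psi,1)(\varphi,\varphi+2)(\psi,2)$ |
| 9 | the triangles labelled 0, translated by $(0,1)$ |
| 10 | $(0,1)(1,\varphi+1)(1,\varphi+2)$ |

The generators of $\Gamma_0$ are congruent to $(\varphi,0)$ and $(0,\varphi)$ modulo $\mathbb Z^2$, so $\Lambda=\mathbb Z^2\oplus\Gamma_0$. Condition (H1) is read from the table. For (H2), labels 0 and 1 meet along segments of slopes $\infty$, $\varphi$ and $\varphi^2$, and labels 1 and 9 meet along $y=1$.

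For (H3), let $T$ be the open triangle labelled 2. Its width is less than $\varphi$ and its height is less than $\varphi+3$, so the sets $\overline T+\gamma$, for $\gamma\in\Gamma_0$, are disjoint. If $T+v$ meets no $P_h$ with $h\neq2$, it lies in their union. Being connected, it then lies in a single $\overline T+\gamma$, which forces $v=\gamma$.

The rest of the paper proves Theorem 2.

### Four linear forms

Put
$$\ell_1=x,\qquad \ell_2=y,\qquad \ell_3=y-\varphi x,\qquad \ell_4=y-\varphi^2x,\qquad \|p\|=\max_i|\ell_i(p)| .$$
Any two of these forms have determinant $\pm1$, $\pm\varphi$ or $\pm\varphi^2$. These numbers are units of $\mathcal O$, and their ratios are less than 3 in absolute value. So for $i\neq j$, Cramer's rule gives
$$(\ell_i,\ell_j):\Lambda\to\mathcal O^2\ \text{ is bijective},\qquad \|p\|\le 6\max(|\ell_i(p)|,|\ell_j(p)|).\tag{1}$$

The four lines $\ell_i=0$ cut the plane into eight open *sectors*. For $p$ off these lines, put
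$$\sigma(p)=(\operatorname{sgn}\ell_i(p))_{i=1}^4\in\{\pm1\}^4 .$$
We identify each sector with its sign vector, so eight of the sixteen sign vectors are sectors.

Call $p$ *generic* if $\ell_i(p)\notin\mathcal O$ for all $i$. The generic points form a dense $\Lambda$-invariant set. By (H1), a generic point lies in the interior of a tile, whose label we denote by $c(p)$. Since the $P_g$ are open, a finite pattern $w:S\to\mathcal A$ is allowed exactly when some generic $p$ satisfies $w(n)=c(p+n)$ for all $n\in S$.

## 3. Sign systems

Given four maps $s_1,\dots,s_4:\mathcal O\to\{\pm1\}$, write
$$s(\lambda)=\big(s_i(\ell_i(\lambda))\big)_{i=1}^4\qquad(\lambda\in\Lambda).$$
We call $s$ a *sign system* if:

* **(S1)** each $s_i$ takes both values;
* **(S2)** $s_i(a+1)\ge s_i(a)$ and $s_i(a+\varphi)\ge s_i(a)$ for all $i$ and all $a\in\mathcal O$;
* **(S3)** $s(\lambda)$ is a sector for every $\lambda\in\Lambda$.

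For example, a generic point $p$ gives the sign system $s(\lambda)=\sigma(p+\lambda)$. We show that every sign system is a limit of such examples.

**Lemma 3.** *In a sign system, each $s_i$ is nondecreasing on $\mathcal O\subset\mathbb R$.*

*Proof.* For $n\ge0$, let $C_n$ be the set of elements of $\mathcal O$ whose two coordinates in the $\mathbb Z$-basis $\varphi^{-n},\varphi^{1-n}$ are strictly positive. Thus $C_{n+1}=\varphi^{-1}C_n$.

Every positive $t\in\mathcal O$ lies in some $C_n$. Indeed, $\varphi^nt=k_n+k_{n+1}\varphi$ for a sequence of integers $k_n$. If $\bar t$ is the Galois conjugate of $t$, then
$$\sqrt5\,k_{n+1}=\varphi^nt-(-\varphi)^{-n}\,\bar t\longrightarrow+\infty .$$
It therefore suffices to prove, for all $i$ and $n$, the statement
$$M(i,n):\qquad s_i(a+t)\ge s_i(a)\quad\text{for all }a\in\mathcal O,\ t\in C_n .$$

**Claim.** *Suppose that $M(i,n)$ holds and that $\ell_j=\alpha\ell_i+\beta\ell_k$, where $i,j,k$ are distinct, $\alpha,\beta\in\mathcal O$ and $\alpha>0$. Then $s_j(b+\alpha t)\ge s_j(b)$ for all $b\in\mathcal O$ and $t\in C_n$.*

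To prove the claim, use (S1) to choose $a_\pm$ with $s_i(a_\pm)=\pm1$. For a large integer $N$ we have $a_-+Nt-a_+\in C_n$, so $s_i(a_-+Nt)=+1$. Hence some $a$ in the progression $a_-,\,a_-+t,\,\dots$ satisfies
$$s_i(a)=-1,\qquad s_i(a+t)=+1 .$$
We may assume $s_j(b)=+1$. By (1), there are $\lambda,\lambda'\in\Lambda$ at which $(\ell_i,\ell_j)$ takes the values $(a,b)$ and $(a+t,b+\alpha t)$. Note that $\ell_k(\lambda)=\ell_k(\lambda')$, so $s(\lambda)$ and $s(\lambda')$ have the same $k$-th entry.

On the sector $s(\lambda)$ we have $\ell_i<0<\ell_j$, so $\beta\ell_k>0$. On the sector $s(\lambda')$ we therefore have $\beta\ell_k>0$ and $\ell_i>0$, so $\ell_j>0$. Thus $s_j(b+\alpha t)=+1$, proving the claim.

Apply the claim to the identities
$$\ell_1=\ell_3-\ell_4,\qquad \ell_2=\ell_3+\varphi\ell_1,\qquad \ell_4=\ell_3-\ell_1,\qquad \ell_3=\varphi^{-1}\ell_4+\varphi^{-2}\ell_2 .$$
By the first three, $M(3,n)$ implies $M(1,n)$, $M(2,n)$ and $M(4,n)$. By the last, $M(4,n)$ implies $M(3,n+1)$. Since (S2) gives $M(3,0)$, the lemma follows by induction. ∎

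**Lemma 4.** *Let $s$ be a sign system and let $F\subset\Lambda$ be finite. There is a generic $p$ with $s(\lambda)=\sigma(p+\lambda)$ for all $\lambda\in F$.*

*Proof.* For $a\in\mathcal O$, consider the open half-plane
$$H_i(a)=\{p:\operatorname{sgn}(\ell_i(p)+a)=s_i(a)\}.$$
It suffices to show that any finitely many of these meet, since a nonempty open set contains a generic point. By Helly's theorem we need only consider three at a time.

If $s_i(a)=+1$ and $s_i(a')=-1$, then $-a<-a'$ by Lemma 3. So finitely many half-planes with the same index $i$ confine $\ell_i(p)$ to a nonempty interval. This settles all triples with at most two distinct indices.

Now take $H_i(a)$, $H_j(b)$, $H_k(d)$ with $i,j,k$ distinct. Choose $\lambda\in\Lambda$ with $\ell_i(\lambda)=a$ and $\ell_j(\lambda)=b$, and put $d'=\ell_k(\lambda)$. Choose $q$ in the sector $s(\lambda)$. For every real $t>0$, the point $p=tq-\lambda$ lies in $H_i(a)\cap H_j(b)$, and
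$$\ell_k(p)+d=t\,\ell_k(q)+(d-d').$$
If $s_k(d)=s_k(d')$, then $\ell_k(q)$ has sign $s_k(d)$, so $p\in H_k(d)$ for large $t$. Otherwise $d-d'$ has sign $s_k(d)$ by Lemma 3, so $p\in H_k(d)$ for small $t$. ∎

## 4. What a large pattern determines

Fix $\varepsilon\in(0,\tfrac14]$ so small that:

* **(E1)** every nonzero $\gamma\in\Gamma$ has $\|\gamma\|>4\varepsilon$;
* **(E2)** if $\tau\in\{\pm1\}^4$ and some $p\ne0$ satisfies $\tau_i\ell_i(p)\ge-2\varepsilon\|p\|$ for all $i$, then $\tau$ is a sector.

To see that (E2) can be arranged, suppose that $\tau$ satisfies its hypothesis for arbitrarily small $\varepsilon$. By compactness, some unit vector $p$ has $\tau_i\ell_i(p)\ge0$ for all $i$. At most one of these is an equality, so a small perturbation of $p$ makes all four strict.

For generic $p,q$, write $p\sim_r q$ if $c(p+n)=c(q+n)$ for all $n\in B_r$. This depends only on $p$ and $q$ modulo $\Gamma$.

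**Lemma 5.** *Let $\delta,K>0$. For all sufficiently large $r$, the relation $p\sim_r q$ implies:*

* *(a) $\operatorname{dist}(p-q,\Gamma)<\delta$;*
* *(b) $\sigma(p)=\sigma(q)$, provided that $\|p\|\le K$ and $\|p-q\|\le\varepsilon$.*

*Proof.* Suppose that $p_r\sim_r q_r$ along a sequence $r\to\infty$, with $p_r\to p$ and $q_r\to q$. Since $\Lambda=\mathbb Z^2+\Gamma$,
$$\text{for each }\lambda\in\Lambda,\qquad c(p_r+\lambda)=c(q_r+\lambda)\ \text{ for large }r.\tag{2}$$
It follows that $q-p\in\Gamma$. Otherwise (H3) and the density of $\Lambda$ would give $\lambda\in\Lambda$ and $g\neq h$ with $p+\lambda\in P_g$ and $q+\lambda\in P_h$, contrary to (2).

If (a) failed for infinitely many $r$, we could move the counterexamples into a compact set by elements of $\Gamma$. A convergent subsequence would then have $q-p\notin\Gamma$. So (a) holds.

Suppose that (b) fails for infinitely many $r$. Pass to a convergent subsequence of counterexamples along which one fixed $\ell_i$ has opposite signs at $p_r$ and $q_r$. We have $q-p\in\Gamma$ and $\|q-p\|\le\varepsilon$, so $p=q$ by (E1). Hence $\ell_i(p)=0$.

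By (H1) and (H2), some open segment $I$ of a line $\ell_i=a$, with $a\in\mathcal O$, has different labels on its two sides. By (1), the points $p+\lambda$ with $\lambda\in\Lambda$ and $\ell_i(\lambda)=a$ are dense in that line. Choose one in $I$. Then $p_r+\lambda$ and $q_r+\lambda$ approach it from opposite sides of $I$, contrary to (2). ∎

**Symbolic representation.** Let $w\in\mathcal X_{\mathcal P}$. The generic points of the nonempty open set $D_r(w)$ are dense in it, and any two are related by $\sim_r$. By Lemma 5(a), the diameters of the nested compact sets $\overline{D_r(w)}$ tend to zero. So their intersection is a single point.

## 5. The shift is of finite type

Let $Q$ be the union of the finitely many closed polygons in Theorem 2, and let $V$ be the set of their vertices. Let $\pi:\Lambda\to\mathbb Z^2$ be the projection with kernel $\Gamma$. Choose, in this order:

* $\rho=3+2\max_{p\in Q}\|p\|$;
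* the finite set $E\subset\Lambda$ consisting of $-V$ and of all $e$ such that $\ell_i(e)=0$ and $\ell_j(e)\in\{1,\varphi\}$ for some $i\neq j$;
* an integer $m\ge1$ with $\pi(E)\subset B_m$;
* an integer $r$ given by Lemma 5 for $\delta=\varepsilon/m$ and $K=6\rho+\max_{e\in E}\|e\|$.

Let $w:\mathbb Z^2\to\mathcal A$ be a configuration whose restriction to every translate of $B_{r+m}$ is allowed. We prove that $w\in\mathcal X_{\mathcal P}$. This shows that $\mathcal X_{\mathcal P}$ is defined by forbidding finitely many patterns of shape $B_{r+m}$.

### Step 1. The configuration codes an approximate orbit

For each $n\in\mathbb Z^2$, choose a generic $u(n)\in\mathbb R^2$ with
$$w(k)=c(u(n)+k)\qquad\text{for all }k\in n+B_{r+m}.$$
We are free to change each $u(n)$ by an element of $\Gamma$. If $n'-n\in B_m$, then both $u(n)$ and $u(n')$ code $w$ on $n'+B_r$, so
$$u(n)+n'\ \sim_r\ u(n')+n'.\tag{3}$$

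For neighbours $n,n'$, Lemma 5(a) and (E1) give a unique $\gamma(n,n')\in\Gamma$ within $\delta$ of $u(n')-u(n)$, and $\gamma(n',n)=-\gamma(n,n')$. Around a unit square these four vectors have a sum of norm less than $4\delta$, so the sum is zero by (E1). Hence $\gamma(n,n')=f(n')-f(n)$ for some $f:\mathbb Z^2\to\Gamma$. Replacing $u$ by $u-f$, we obtain $\|u(n')-u(n)\|<\varepsilon/m$ for all neighbours $n,n'$.

Define
$$z(\lambda)=\lambda+u(\pi\lambda)\qquad(\lambda\in\Lambda).$$
Then $z(\lambda)$ is generic, $c(z(\lambda))=w(\pi\lambda)$, and $z(\lambda+\gamma)=z(\lambda)+\gamma$ for $\gamma\in\Gamma$. Moreover, for all $\lambda\in\Lambda$ and $e\in E$,
$$\|z(\lambda+e)-z(\lambda)-e\|\le\varepsilon,\tag{4}$$
$$\sigma(z(\lambda+e))=\sigma(z(\lambda)+e)\qquad\text{if }\|z(\lambda)\|\le6\rho.\tag{5}$$
Indeed, (4) holds because $\pi e\in B_m$. By (3) we have $z(\lambda)+e\sim_r z(\lambda+e)$, so (5) follows from (4) and Lemma 5(b).

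### Step 2. The approximate orbit defines a sign system

Fix $i$, and choose any $j\ne i$. Write $\langle a,b\rangle$ for the point of $\Lambda$ at which $(\ell_i,\ell_j)=(a,b)$. The vectors $\langle0,1\rangle$, $\langle0,\varphi\rangle$, $\langle1,0\rangle$, $\langle\varphi,0\rangle$ all belong to $E$. Put $\xi=\ell_i\circ z$ and $\eta=\ell_j\circ z$. For $a\in\mathcal O$, define the *worm*
$$W_a=\{\lambda\in\Lambda:\ \ell_i(\lambda)=a,\ |\eta(\lambda)|\le\rho\}.$$

*The worm is connected by steps $\pm\langle0,1\rangle$ and $\pm\langle0,\varphi\rangle$.* For $n\in\mathbb Z$, consider the row $\{\langle a,k+n\varphi\rangle:k\in\mathbb Z\}$. By (4), $\eta$ increases along the row by steps between $\frac34$ and $\frac54$. So the row meets $W_a$ in an interval of values of $k$, which contains a point with $|\eta|<1$. Adding $\langle0,\varphi\rangle$ to that point gives a point of the next row with $|\eta|<1+\varphi+\frac14<\rho$. Thus the intervals in consecutive rows are joined.

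*The sign of $\xi$ is constant on $W_a$.* Let $\lambda\in W_a$, and let $e$ be $\langle0,1\rangle$ or $\langle0,\varphi\rangle$, so that $\ell_i(e)=0$. If $|\xi(\lambda)|>\rho$, then $\xi(\lambda+e)$ and $\xi(\lambda)$ have the same sign by (4). Otherwise $\|z(\lambda)\|\le6\rho$ by (1), and they have the same sign by (5).

Define $s_i(a)$ to be this sign. Doing so for each $i$, we have by construction
$$s(\lambda)=\sigma(z(\lambda))\qquad\text{whenever }\|z(\lambda)\|\le\rho.\tag{6}$$
An arbitrary $\lambda\in\Lambda$ reaches $W_{\ell_i(\lambda)}$ along its row in at most $2|\eta(\lambda)|$ steps, and each step changes $\xi$ by at most $\varepsilon$. Therefore
$$s_i(\ell_i(\lambda))\,\xi(\lambda)\ \ge\ -2\varepsilon|\eta(\lambda)|\ \ge\ -2\varepsilon\|z(\lambda)\|.\tag{7}$$

We now check that $s$ is a sign system.

**(S1)** Take $\lambda=\langle N,0\rangle$ with $N\in\mathbb Z$. By (4), both $|\xi(\lambda)-N|$ and $|\eta(\lambda)|$ are at most $|N|/4+\|z(0)\|$. So for large $|N|$, the number $\xi(\lambda)$ has the sign of $N$ and $|\xi(\lambda)|>|\eta(\lambda)|$. Then (7) gives $s_i(N)=\operatorname{sgn}N$.

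**(S2)** Let $t\in\{1,\varphi\}$, and take $\lambda\in W_a$ with $|\eta(\lambda)|<1$. By (4), the point $\lambda'=\lambda+\langle t,0\rangle$ lies in $W_{a+t}$ and $\xi(\lambda')>\xi(\lambda)$. Hence $s_i(a+t)\ge s_i(a)$.

**(S3)** By (7), condition (E2) applies with $\tau=s(\lambda)$ and $p=z(\lambda)$.

### Step 3. Every finite pattern of the configuration is allowed

Let $S\subset\mathbb Z^2$ be finite. For each $n\in S$, choose $\lambda_n\in n+\Gamma$ with $z(\lambda_n)\in Q$. Apply Lemma 4 to $F=\{\lambda_n-v:n\in S,\ v\in V\}$, obtaining a generic point $p$.

For $n\in S$ and $v\in V$, we have $\|z(\lambda_n)\|\le\rho$, and $\|z(\lambda_n-v)\|\le\rho$ by (4). So (5), (6) and the choice of $p$ give, in turn,
$$\sigma(z(\lambda_n)-v)=\sigma(z(\lambda_n-v))=s(\lambda_n-v)=\sigma(p+\lambda_n-v).$$
Thus $z(\lambda_n)$ and $p+\lambda_n$ lie strictly on the same side of every line that passes through a point of $V$ and has one of the four slopes. By (H1), the segment joining them meets no side of the polygon containing $z(\lambda_n)$. Hence
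$$c(p+n)=c(p+\lambda_n)=c(z(\lambda_n))=w(n)\qquad\text{for all }n\in S .$$
So $w|_S$ is allowed, and $w\in\mathcal X_{\mathcal P}$. Together with the symbolic representation established in Section 4, this proves Theorem 2, and hence Theorem 1. ∎

## 6. A further example

The last paragraph of [L4] asks whether similar results hold when no nonzero vector of $\Gamma$ is parallel to a nonzero vector of $\mathbb Z^2$. Theorem 2 gives a polygonal Markov partition in that situation.

Take $\Gamma=\mathbb Z(\varphi,1)+\mathbb Z(-1,\varphi)$, so that $\Lambda=\mathbb Z^2\oplus\Gamma$. Its vectors are $\varphi k+k^\perp$, where $k\in\mathbb Z^2$ and $k^\perp=(-k_2,k_1)$. Since $\varphi$ is irrational, a nonzero integer vector parallel to $\varphi k+k^\perp$ would be parallel to both $k$ and $k^\perp$. This is impossible for $k\neq0$.

The $\Gamma$-translates of the squares $[0,\varphi]^2$ and $[\varphi,\varphi+1]\times[0,1]$ form the Pythagorean tiling. Cut the smaller square along the segments from $(\varphi,0)$ to $(\varphi+\psi,1)$ and to $(\varphi+\psi^2,1)$, and give the four resulting polygons distinct labels. Conditions (H1) and (H2) are immediate. Condition (H3) follows as in Section 2, using either triangle. So this four-atom partition is Markov.
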